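\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\Khred}{\widetilde{\mathrm{Kh}}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Diag}{\mathcal D}
\newcommand{\HD}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\gr}{\mathrm{gr}}

\title[Branched double covers and nice diagrams]
{On Khovanov homology, branched double covers and nice Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o that there
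is a spectral sequence from the reduced Khovanov homology of the mirror
of a link to the Heegaard Floer homology of its branched double cover.
In a suitable nice Heegaard diagram, an explicit change of basis turns
the Floer complex itself into a strictly commuting cube. The edge maps
are then determined on homology by linearity, gradings and a dimension
count.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a link in $S^3$, let $r(L)$ be its mirror, and let $\Sigma(L)$
be the double cover of $S^3$ branched along $L$. We take all Floer and
Khovanov groups with coefficients in $\F=\Z/2\Z$. The purpose of this
paper is to give a simple proof of the following result of Ozsv\'ath and
Szab\'o~\cite[Theorems 1.1 and 6.3]{BrDCov}.

\begin{theorem}
\label{thm:Main}
For each projection $\Diag$ of $L$ there is a spectral sequence
converging to $\HFa(\Sigma(L))$, in which $(E^1,d^1)$ is isomorphic to
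the reduced Khovanov complex of the mirror of $\Diag$. In particular,
$E^2\cong\Khred(r(L))$.
\end{theorem}

\begin{cor}
\label{cor:Ranks}
We have $\det(L)\leq\dim\HFa(\Sigma(L))\leq\dim\Khred(L)$.
\end{cor}

The original proof builds a cube from counts of holomorphic polygons
with arbitrarily many sides. It compares the cube with $\CFa(\Sigma(L))$
by iterating a chain-level surgery exact triangle, and it finds $d^1$ by
computing cobordism maps. A second proof, due to Lipshitz, Ozsv\'ath and
Thurston~\cite{LOTI,LOTII}, obtains the cube as a tensor product of
bordered Floer bimodules. It rests on the pairing theorem for these
bimodules and, for the identification of $d^1$, on a further pairing
theorem for holomorphic triangles.

The proof given here uses no polygon maps, exact triangle, cobordism
maps or pairing theorem. We choose a Heegaard diagram for $\Sigma(L)$
which is nice in the sense of Sarkar and Wang~\cite{SW}, and in which
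each crossing contributes one attaching circle. This circle is the
smoothing of two curves that meet once and describe the two resolutions
of the crossing. The generators for $\Sigma(L)$ are therefore exactly
the generators for all the complete resolutions, taken together. Sliding
a coordinate around the double point, one quadrant at a time, gives three
operators $a$, $b$, $c$. The crossing contributes $b+cba$ to the
differential, while its two resolutions contribute $cb$ and $ba$. The
cube comes from the identity
\begin{equation}
\label{eq:Key}
(1+a+c)\,(b+cba)\,(1+a+c)=cb+ba+b,
\end{equation}
in which $1+a+c$ is an involution and the last term $b$ is the edge map.

We never compute the edge maps directly. On homology they are homogeneous
maps of cyclic modules. They have maximal rank, because a projection
with one crossing represents an unlink. Only Khovanov's maps have these
properties.

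Apart from the foundations of $\HFa$ and its value on
$\#^k(S^1\times S^2)$, we quote only the existence of nice diagrams and
the description of their differentials. These results are stated in
Subsection~\ref{subsec:Background}.

\subsection{Further remarks}

The closest antecedent of Equation~\eqref{eq:Key} is the short exact
sequence of type $D$ modules for three solid tori
in~\cite[Section 11.2]{LOT}. The operators $a,b,c$ satisfy the relations
of the torus algebra, and our change of basis is modelled on the maps in
that sequence. The idea of reading the action of the algebra from a nice
diagram is also from~\cite[Chapter 8]{LOT}. Here these ideas are applied
directly to a closed diagram, at all crossings at once.
Sahamie~\cite{Sahamie} obtained a mapping cone, with knot Floer groups as
its terms, by smoothing two attaching circles. Triangles in nice diagrams
were studied in~\cite{LMW}. The comparison of the module structures on
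Khovanov and Floer homology is due to Hedden and Ni~\cite{HN}, and a
characterization of a skein map by its cone and its grading appears, for
bimodules, in~\cite{LOTI}. Other descriptions of the spectral sequence,
which build on the polygon construction, are given in~\cite{MOT,Saltz}.

Our filtered complex can be computed combinatorially, and its
differential has no components along the diagonals of the cube. We do not
compare its higher differentials with those of~\cite{BrDCov};
Theorem~\ref{thm:Main} makes no assertion about them.

\subsection{Organization}

Section~\ref{sec:Crossings} translates resolutions into Dehn fillings.
The cube is constructed in Section~\ref{sec:Cube}, for an arbitrary
three-manifold bounded by tori. Section~\ref{sec:Khovanov} recalls
Khovanov's complex and characterizes its edge maps, and
Section~\ref{sec:SpecSeq} completes the proof.

\section{Crossings and Dehn fillings}
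\label{sec:Crossings}

We begin with a standard observation, going back to
Montesinos~\cite{Montesinos}. Enclose the crossings of $\Diag$ in small
balls $B_1,\dots,B_\ell$. View each crossing so that the overstrand runs
from southwest to northeast. Its \emph{$0$-resolution} is the pair of
horizontal arcs, and its \emph{$1$-resolution} is the pair of vertical
arcs. These labels are the reverse of Khovanov's, which accounts for the
mirror in Theorem~\ref{thm:Main}. For $J\in\{0,1,\infty\}^\ell$, let
$\Diag(J)$ be obtained by resolving the $i^{th}$ crossing according to
$J_i$, where $\infty$ means that the crossing is kept.

Let $M\subset\Sigma(L)$ be the preimage of the exterior of the balls. The
preimage of $\partial B_i$ is a torus $\R^2/\Z^2$, in which $[0,\frac12]^2$
maps to the upper hemisphere, a square whose corners are the four
endpoints of the tangle. Each of the three tangles in $B_i$ is covered by
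a solid torus, and we find a meridian by pushing one strand into
$\partial B_i$ and taking its preimage. For the $0$-resolution, the
$1$-resolution and the crossing, the strand can be pushed to the bottom
edge, the left edge and the diagonal of the square respectively. So the
meridians are
\[
\gamma_i=(1,0),\qquad \delta_i=(0,1),\qquad \beta_i=\gamma_i+\delta_i .
\]
Thus $\Sigma(\Diag(J))$ is the Dehn filling of $M$ along $\gamma_i$,
$\delta_i$ or $\beta_i$, according as $J_i=0$, $1$ or $\infty$. The
orientation of $\partial M$ is opposite to that of the boundary of the
solid torus, so $\delta_i\cdot\gamma_i=+1$ in $\partial M$.

\section{The cube of fillings}
\label{sec:Cube}

In this section $M$ is any compact, connected, oriented three-manifold
bounded by $\ell\geq1$ tori. The $i^{th}$ torus carries curves $\gamma_i$
and $\delta_i$ meeting in one point $p_i$, with $\delta_i\cdot\gamma_i=+1$.
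We write $Y(J)$ for the filling indexed as above by
$J\in\{0,1,\infty\}^\ell$.

Choose oriented coordinates near $p_i$ in which $\delta_i$ is the
horizontal axis and $\gamma_i$ is the vertical axis, and number the
quadrants $1,2,3,4$ as usual. We represent $\beta_i=\gamma_i+\delta_i$ by
the oriented smoothing of $\gamma_i\cup\delta_i$. It rounds off quadrants
$2$ and $4$, and joins quadrants $1$ and $3$ by a \emph{neck}. Let
$\beta_i'$ be the other smoothing. See Figure~\ref{fig:Local}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw (-1.5,0)--(1.5,0) node[right]{$\delta_i$};
\draw (0,-1.5)--(0,1.5) node[above]{$\gamma_i$};
\draw[thick,->] (-20:1.1) arc (-20:290:1.1);
\node at (45:1.4){$\alpha$};
\node at (45:.62){$a_i$};
\node at (135:.62){$b_i$};
\node at (225:.62){$c_i$};
\node at (315:.62){$z$};
\begin{scope}[xshift=5cm]
\draw[rounded corners=12pt] (-1.5,0)--(0,0)--(0,1.5);
\draw[rounded corners=12pt] (0,-1.5)--(0,0)--(1.5,0);
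\draw[thick,->] (-20:1.1) arc (-20:290:1.1);
\node[above] at (0,1.5){$\beta_i$};
\node at (315:.7){$z$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw[rounded corners=12pt] (1.5,0)--(0,0)--(0,1.5);
\draw[rounded corners=12pt] (0,-1.5)--(0,0)--(-1.5,0);
\draw[thick,->] (-20:1.1) arc (-20:290:1.1);
\node[above] at (0,1.5){$\beta_i'$};
\node at (315:.7){$z$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:Local}{\bf The picture near $p_i$.} The operators
$a_i,b_i,c_i$ move a coordinate counterclockwise along an $\alpha$-curve,
across one quadrant. The two smoothings are shown on the right.}
\end{figure}

\subsection{Background}
\label{subsec:Background}

We use the notation of~\cite{HolDisk}. All domains are assumed to have
multiplicity zero at the basepoint $z$. The $\alpha$-boundary
$\partial_\alpha\phi$ of a domain $\phi$ from $\x$ to $\y$ runs from $\x$
to $\y$. The Euler measure $e$ is additive, and equals $\chi-n/4$ on a
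surface with $n$ convex corners. The Maslov index is
$\mu(\phi)=e(\phi)+n_\x(\phi)+n_\y(\phi)$, see~\cite{Lipshitz}. It is
additive under juxtaposition, and in a torsion $\SpinC$ structure it
defines the relative grading $\gr(\x)-\gr(\y)=\mu(\phi)$.

We say that a relation among operators which count domains holds
\emph{domain by domain} if its terms with any given initial generator,
final generator and total domain cancel among themselves. The relation
$\partial^2=0$ is of this kind, since it is proved by counting the ends of
one moduli space at a time.

We quote three facts. The second is a statement about curves on a surface,
proved by the finger moves of Sarkar and Wang.

\begin{enumerate}
\item[(A)] A pointed Heegaard diagram is \emph{nice} if each region not
containing $z$ is a bigon or a rectangle. A nice diagram is
admissible~\cite[Section 3]{LMW}. Its differential counts the embedded
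bigons and rectangles which miss $z$ and are \emph{empty}, that is, have
no coordinate of the generator in their
interior~\cite[Theorems 3.3 and 3.4]{SW}.

\item[(B)] Any bordered Heegaard diagram can be changed by Heegaard moves
so that each region, except the one adjacent to the basepoint, is a disk
with at most four corners~\cite[Proposition 8.2]{LOT}.

\item[(C)] The group $\HFa(Y)$ is a module over
$\Lambda^*(H_1(Y;\Z)/\mathrm{Tors})$. A curve $\zeta$ on the Heegaard
surface acts by the chain map which counts the same disks as $\partial$,
each weighted by $\zeta\cdot\partial_\alpha\phi$. If
$Y=\#^k(S^1\times S^2)$, then $\HFa(Y)$ is supported in the torsion
$\SpinC$ structure, and is a free module of rank one over
$\Lambda^*H_1(Y;\F)$ on a homogeneous generator. See~\cite{HolDisk,
HolDiskTwo} and the account in~\cite[Section 3.1]{HN}.
\end{enumerate}

\subsection{The diagram}

Join the boundary tori of $M$ by drilling out arcs, and drill further
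tunnels until what remains is a handlebody. Let $\Sigma$ be its oriented
boundary, of genus $g$, and let $\alphas=\alpha_1\cup\dots\cup\alpha_g$
bound a complete system of disks in it. Let
$\kappa_1,\dots,\kappa_{g-\ell}$ be the meridians of the further tunnels.
We draw the curves $\gamma_i,\delta_i$ on $\Sigma$, disjoint from the
$\kappa_j$, and set
\[
\Gamma=\bigcup_j\kappa_j\cup\bigcup_i(\gamma_i\cup\delta_i).
\]
The only double points of $\Gamma$ are the $p_i$, and $\Sigma-\Gamma$ is
connected. Fix a basepoint $z\notin\alphas\cup\Gamma$.

\begin{lemma}
\label{lemma:Diagram}
The diagram can be chosen so that the regions of
$\Sigma-\alphas-\Gamma$ have the following properties.
\begin{enumerate}
\item Quadrant $4$ at each $p_i$ belongs to the region of $z$.
\item Every other region is either a bigon or rectangle with no corner at
any $p_i$, or a triangle with one corner at some $p_i$ and the opposite
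side on $\alphas$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join $z$ to the points $p_i$ by arcs in $\Sigma-\Gamma$ which are
disjoint except at $z$ and arrive through quadrant $4$. Let $\Delta$ be a
thin disk around their union, and isotope $\alphas$ off $\Delta$. Then
$\Gamma\cap\Delta$ consists of $\ell$ crosses. They cut $\Delta$ into
$3\ell$ sectors and a central piece, which contains $z$ and all the fourth
quadrants.

The exterior of $\Delta$ is a bordered Heegaard diagram, whose arcs are
what remains of the $\gamma_i$ and $\delta_i$. (The two families of curves
have the opposite names in~\cite{LOT}.) Put its basepoint next to the
central piece, and apply~(B). The moves change neither $M$ nor the curves
on $\partial M$. Now consider a region which meets $\partial\Delta$ and is
not adjacent to the basepoint. It has a side on $\alphas$, since the
complement of $\Gamma$ in the bordered surface is connected. Hence it is
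a rectangle with one side on $\partial\Delta$ and the opposite side on
$\alphas$. When we glue $\Delta$ back, this rectangle either joins the
region of $z$ or combines with a sector to form a triangle.
\end{proof}

Fix such a diagram. For $J\in\{0,1,\infty,\infty'\}^\ell$, let $\HD(J)$ be
the pointed Heegaard diagram whose second family of curves consists of
the $\kappa_j$ and, for each $i$, the curve $\gamma_i$, $\delta_i$,
$\beta_i$ or $\beta_i'$ according as $J_i=0$, $1$, $\infty$ or $\infty'$.
For $J\in\{0,1,\infty\}^\ell$ it represents $Y(J)$.

\begin{lemma}
\label{lemma:Nice}
Each $\HD(J)$ is nice.
\end{lemma}

\begin{proof}
Smoothing at $p_i$ turns a rounded triangle into a bigon. The two joined
quadrants either form a rectangle or belong to the region of $z$. Erasing
curves merges regions. So a region $R$ of $\HD(J)$ not containing $z$ is
a union of bigons, triangles and rectangles, and $e(R)\geq0$. If $R$ has
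a corner, it is therefore a bigon or a rectangle. If not, its boundary
consists of whole curves. Every side of one of its pieces has an endpoint
on $\alphas$, so these must all be $\alpha$-curves. This is impossible,
as $\Sigma-\alphas$ is connected.
\end{proof}

\subsection{The differentials}

Let $C$ be the $\F$-vector space generated by the $g$-tuples of points of
$\alphas\cap\Gamma$ with one coordinate on each $\alpha_j$, one on each
$\kappa_j$, and one on each $\gamma_i\cup\delta_i$. Let $C(J)\subset C$ be
spanned by the generators of $\HD(J)$. Then
\[
C=C(\infty,\dots,\infty)=\bigoplus_{I\in\{0,1\}^\ell}C(I).
\]
Let $d\colon C\to C$ count the empty embedded bigons and rectangles, with
sides alternately on $\alphas$ and $\Gamma$, which miss $z$ and all the
$p_i$. It preserves each $C(J)$.

Cut $\Sigma$ open along $\Gamma$. The quadrants at the $p_i$ become the
corners of the cut surface. A \emph{wedge} is a disk in this surface which
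is cut off by an arc of $\alphas$, contains exactly one corner, and misses
$z$. Distinct arcs of $\alphas$ in the cut surface are disjoint, so
\begin{equation}
\label{eq:Disjoint}
\text{wedges at different corners are disjoint in the cut surface.}
\end{equation}
Orient the $\alpha$-side of a wedge as part of its boundary. If a
generator has a coordinate at the initial point of this side, moving that
coordinate to the final point gives another generator. Let
$a_i,b_i,c_i\colon C\to C$ count these moves for the wedges in quadrants
$1,2,3$ at $p_i$ respectively. Thus $a_i$ and $c_i$ move a coordinate from
$\delta_i$ to $\gamma_i$, and $b_i$ moves one from $\gamma_i$ to
$\delta_i$.

\begin{prop}
\label{prop:Differential}
The differential of $\HD(J)$ is $\partial_J=d+\sum_i\epsilon_i$, where
$\epsilon_i$ is given by the table
\[
\begin{array}{c|cccc}
J_i&0&1&\infty&\infty'\\ \hline
\epsilon_i&c_ib_i&b_ia_i&b_i+c_ib_ia_i&a_i+c_i .
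\end{array}
\]
\end{prop}

\begin{proof}
We list the polygons $P$ counted in~(A). Those covering no quadrant are
the ones counted by $d$. Suppose that $P$ covers a quadrant at $p_i$, and
recall that it cannot cover quadrant $4$. If $J_i=0$, it covers quadrants
$2$ and $3$. If $J_i=1$, it covers $1$ and $2$. If $J_i=\infty'$, it
covers $1$ or $3$.

If $J_i=\infty$, we claim that $P$ covers quadrant $2$, with or without
the neck. Otherwise it covers the neck alone, and both arcs of $\beta_i$
near $p_i$ lie in $\partial P$. They lie in the same edge of $P$, because
different edges lie on different curves. But the neck is to the left of
one arc of the oriented curve $\beta_i$ and to the right of the other,
whereas $P$ stays on one side of each of its edges.

In every case, then, $P$ contains a bigon region of $\HD(J)$ next to
$p_i$. Since $e(P)\leq\frac12$, it follows that $P$ is a bigon and contains
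no other bigon region. In particular it covers no quadrant at any other
$p_j$, and it covers only one quadrant if $J_i=\infty'$.

Undo the smoothing, if there is one. Then $P$ is a disk with $p_i$ on its
boundary, and it covers one, two or three consecutive quadrants there. A
branch of $\Gamma$ entering $P$ at $p_i$ can neither cross $\Gamma$ nor
close up within a disk, so it runs to the $\alpha$-side. These branches cut
$P$ into triangles, one for each quadrant covered. Any further arc of
$\Gamma$ in such a triangle would have both ends on the $\alpha$-side, and
would cut it into a bigon and a pentagon. This cannot happen, because a
pentagon has negative Euler measure and misses $z$. So the triangles are
wedges. The $\alpha$-side of $P$ traverses them counterclockwise, and $P$
is a term of $\epsilon_i$.

Conversely, successive wedges in a term of $\epsilon_i$ share a side, and
by~\eqref{eq:Disjoint} their union is an embedded bigon of $\HD(J)$. It is
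empty, since its interior meets $\Gamma$ only in $\gamma_i\cup\delta_i$.
\end{proof}

\begin{lemma}
\label{lemma:Relations}
The following relations hold domain by domain.
\begin{enumerate}
\item Each of $a_i,b_i,c_i$ commutes with each of $a_j,b_j,c_j$ when
$i\neq j$.
\item $a_ib_i=b_ic_i=0$, and any product of two elements of $\{a_i,c_i\}$
is zero.
\item $d$ commutes with $a_i$, $b_i$ and $c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators in (1) move different coordinates, and each move is
independent of the other coordinates.

For (2), a wedge in quadrant $2$ ends on the upper side of $\delta_i$, and
a wedge in quadrant $1$ begins on that side. By~\eqref{eq:Disjoint} they
do not share a vertex there, so $a_ib_i$ has no terms. The same argument
on the left side of $\gamma_i$ applies to $b_ic_i$. The last assertion
holds because $a_i$ and $c_i$ both go from $\delta_i$ to $\gamma_i$.

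For (3), take $J=(\infty,\dots,\infty)$. The terms of $\partial_J^2=0$
whose domain covers quadrant $2$ at $p_i$ once, and no other quadrant, give
$db_i+b_id=0$. Quadrants $1$ and $3$ for $J=(\infty',\dots,\infty')$ give
the other two relations.
\end{proof}

\subsection{The change of basis}

An \emph{edge} of the cube $\{0,1\}^\ell$ in direction $i$ is a pair
$I,I'$ which differ only in that $I_i=0$ and $I_i'=1$. For
$J\in\{0,1,\infty\}^\ell$, the space $C(J)$ is the sum of the $C(I)$ over
the face of the cube on which $I_i=J_i$ whenever $J_i\neq\infty$.

\begin{theorem}
\label{thm:Cube}
For each $J\in\{0,1,\infty\}^\ell$, the complex $\CFa(\HD(J))$ is
isomorphic to
\[
\Big(\ \bigoplus_I C(I),\ \ \bigoplus_I\partial_I+\sum_{J_i=\infty}b_i\ \Big),
\]
where $I$ ranges over the vertices of the corresponding face.
\end{theorem}

\begin{proof}
Put $u_i=a_i+c_i$. By Lemma~\ref{lemma:Relations}, the operators $1+u_i$
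are commuting involutions, and $1+u_i$ commutes with $d$ and with
$\epsilon_j$ for $j\neq i$. Dropping the index $i$, part (2) of that lemma
gives
\[
ub=cb,\qquad bu=ba,\qquad ubu=cba,\qquad u\,cba=cba\,u=0,
\]
which proves Equation~\eqref{eq:Key}. So conjugation by
$\prod_{J_i=\infty}(1+u_i)$ replaces each term $b_i+c_ib_ia_i$ of
$\partial_J$ by $c_ib_i+b_ia_i+b_i$, and leaves the other terms alone. On
$C(I)$, the operator $c_ib_i+b_ia_i$ equals $c_ib_i$ if $I_i=0$ and
$b_ia_i$ if $I_i=1$. Now apply Proposition~\ref{prop:Differential} to each
$\HD(I)$.
\end{proof}

In particular, for each edge, $b_i\colon C(I)\to C(I')$ is a chain map.
Its mapping cone is isomorphic to $\CFa(\HD(J))$, where $J$ is obtained
from $I$ by putting $\infty$ in the $i^{th}$ place. We need two more
properties of this map.

\begin{lemma}
\label{lemma:Linear}
The map $(b_i)_*\colon\HFa(Y(I))\to\HFa(Y(I'))$ commutes with the action
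of every class in $H_1(M;\Z)$.
\end{lemma}

\begin{proof}
Represent the class by a generic curve $\zeta\subset\Sigma$. For an
operator $T$ which counts domains, let $T^\zeta$ count the same domains
with weight $\zeta\cdot\partial_\alpha\phi$. By~(C), $\zeta$ acts through
$\partial_I^\zeta$ and $\partial_{I'}^\zeta$.
Proposition~\ref{prop:Differential} and Lemma~\ref{lemma:Relations} show
that $b_i\partial_I=\partial_{I'}b_i$ holds domain by domain. Since the
weight is additive, we conclude that
\[
b_i\partial_I^\zeta+\partial_{I'}^\zeta b_i
=b_i^\zeta\partial_I+\partial_{I'}b_i^\zeta .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma:Graded}
Suppose that $\gamma_i$ or $\delta_i$ is null-homologous in the exterior
of the $i^{th}$ solid torus in $Y(I)$. Then the component of
$b_i\colon C(I)\to C(I')$ between any two torsion $\SpinC$ structures
preserves relative gradings.
\end{lemma}

\begin{proof}
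Let $J$ be as above, and call a domain \emph{remote} if it has
multiplicity zero in all four quadrants at $p_i$. Between two generators
of $C(I)$, the remote domains of $\HD(I)$ and of $\HD(J)$ are the same.
They have the same index in both diagrams, by the formula for $\mu$. This
is also true with $I'$ in place of $I$.

Let wedges $P$ and $P'$ give terms $\x\mapsto\y$ and $\x'\mapsto\y'$ of the
component in question. Suppose that $\gamma_i$ is null-homologous. Then
$\HD(I)$ has a periodic domain whose boundary contains $\gamma_i$ once.
Any domain of $\HD(I)$ has multiplicities $(0,m,m,0)$ in the four
quadrants, and this periodic domain has $m=\pm1$. We can therefore choose
a remote domain $\phi$ from $\x$ to $\x'$. In $\HD(J)$, both $P$ and $P'$
are bigons of index one which cover only quadrant $2$. Hence
$\psi=-P+\phi+P'$ is a remote domain from $\y$ to $\y'$, and
\[
\gr(\y)-\gr(\y')=\mu(\psi)=\mu(\phi)=\gr(\x)-\gr(\x').
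\]
If $\delta_i$ is null-homologous, we instead choose a remote $\psi$ first,
and put $\phi=P+\psi-P'$.
\end{proof}

\section{The reduced Khovanov complex}
\label{sec:Khovanov}

We return to the projection $\Diag$. Mark a point $q_0\in L$ outside the
balls $B_i$, and choose points $q_1,\dots,q_n$, one on each component of
$L-\bigcup B_i$. Let $R=\F[X_1,\dots,X_n]/(X_1^2,\dots,X_n^2)$. For
$I\in\{0,1\}^\ell$, let $A(I)$ be the quotient of $R$ in which $X_j=X_k$
when $q_j$ and $q_k$ lie on the same circle of $\Diag(I)$, and $X_j=0$
when $q_j$ lies on the circle through $q_0$. It is graded by polynomial
degree, and has dimension $2^k$ if $\Diag(I)$ has $k+1$ circles.

Along an edge from $I$ to $I'$, either two circles merge or one circle
splits. Khovanov's edge map $A(I)\to A(I')$ is the $R$-linear map with
\[
1\mapsto1\quad\text{for a merge},\qquad
1\mapsto X_j+X_k\quad\text{for a split},
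\]
where $q_j$ and $q_k$ lie on the two new circles. The sum of these maps is
the differential on $\bigoplus_IA(I)$, with homological grading
$|I|=\sum I_i$ up to an overall shift. With our labelling of the
resolutions, this is the reduced Khovanov complex of the mirror of
$\Diag$~\cite{Khovanov,KhovTwo}.

\begin{lemma}
\label{lemma:Rigid}
Khovanov's edge map is the only homogeneous $R$-linear map
$f\colon A(I)\to A(I')$ of rank $\min(\dim A(I),\dim A(I'))$.
\end{lemma}

\begin{proof}
For a merge, $f$ is onto. So $f(1)$ is a homogeneous generator of $A(I')$,
and $f(1)=1$. For a split, put $v=X_j+X_k$. This element acts as zero on
$A(I)$, and is a non-zero linear form in $A(I')$. The image of $f$ thus
lies in the kernel of multiplication by $v$, which is $vA(I')$. By
dimension, the image is all of $vA(I')$. So $f(1)$ is a homogeneous
generator of $vA(I')$, and $f(1)=v$.
\end{proof}

\section{The spectral sequence of a link projection}
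\label{sec:SpecSeq}

Let $M$ be as in Section~\ref{sec:Crossings}, so that
$Y(J)=\Sigma(\Diag(J))$. For each $j$, join $q_0$ to $q_j$ by an arc which
avoids the balls $B_i$ and has interior disjoint from $L$. Its preimage is
a loop $\zeta_j\subset M$. Letting $X_j$ act as $\zeta_j$ makes each
$\HFa(Y(I))$ an $R$-module.

\begin{prop}
\label{prop:Vertices}
For each $I\in\{0,1\}^\ell$ there is an isomorphism of relatively graded
$R$-modules $A(I)\cong\HFa(Y(I))$.
\end{prop}

\begin{proof}
The link $U=\Diag(I)$ is an unlink, so $Y(I)$ is a connected sum of copies
of $S^1\times S^2$. Transfer and projection give a short exact sequence of
cellular chain complexes over $\F$,
\[
0\to C_*(S^3,U)\to C_*(Y(I))\to C_*(S^3)\to0 .
\]
Hence $H_1(Y(I);\F)\cong H_1(S^3,U;\F)\cong\widetilde H_0(U;\F)$, with
$\zeta_j$ corresponding to $[q_0]+[q_j]$. This identifies
$\Lambda^*H_1(Y(I);\F)$ with $A(I)$, taking $\zeta_j$ to $X_j$. The result
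now follows from~(C).
\end{proof}

\begin{prop}
\label{prop:Edges}
Under these isomorphisms, the map $(b_i)_*$ along each edge is Khovanov's
edge map.
\end{prop}

\begin{proof}
We check the conditions of Lemma~\ref{lemma:Rigid}. The map is $R$-linear
by Lemma~\ref{lemma:Linear}.

For homogeneity, consider whichever of $\Diag(I)$ and $\Diag(I')$ has more
circles. Its two arcs in $B_i$ lie on different circles. Push one of these
circles off itself in the plane, towards the other arc, and cap it off
above and below the plane. We obtain a sphere which misses the resolution
and meets $B_i$ in a disk separating the two arcs. A lift of this sphere
meets the $i^{th}$ solid torus in one meridian disk. So $\gamma_i$ or
$\delta_i$ bounds a disk in the exterior of that solid torus, and
Lemma~\ref{lemma:Graded} applies. Both Floer groups are supported in their
torsion $\SpinC$ structures, so $(b_i)_*$ is homogeneous.

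Finally, let the two resolutions have $k+1$ and $k+2$ circles, in some
order. By Theorem~\ref{thm:Cube}, the mapping cone of $b_i$ computes
$\HFa(\Sigma(\Diag(J)))$, where $\Diag(J)$ keeps only the $i^{th}$ crossing.
This projection represents the unlink of $k+1$ components. By~(C),
\[
2^k=2^k+2^{k+1}-2\operatorname{rank}\,(b_i)_*,
\]
so the rank is $2^k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $\Diag$ has no crossings, use~(C) and the trivial filtration. Otherwise,
Theorem~\ref{thm:Cube} with $J=(\infty,\dots,\infty)$ identifies
$\CFa(\Sigma(L))$ with
\[
\Big(\ \bigoplus_{I\in\{0,1\}^\ell}C(I),\ \
\bigoplus_I\partial_I+\sum_{i=1}^\ell b_i\ \Big).
\]
Filter this complex by the subcomplexes $\bigoplus_{|I|\geq p}C(I)$. The
filtration is finite, so its spectral sequence converges to
$\HFa(\Sigma(L))$. It has $E^1=\bigoplus_I\HFa(Y(I))$ and
$d^1=\sum_i(b_i)_*$. By Propositions~\ref{prop:Vertices}
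and~\ref{prop:Edges}, this is the reduced Khovanov complex of the mirror of
$\Diag$, and the filtration degree $|I|$ is its homological grading.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Ranks}]
The Euler characteristic of $\HFa(\Sigma(L))$ is $\det(L)$,
see~\cite{HolDiskTwo,Lickorish}. This gives the first inequality. The
second follows from Theorem~\ref{thm:Main}, because $\Khred(r(L))$ is dual
to $\Khred(L)$.
\end{proof}

\end{document}
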